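\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ls}{\lambda_\star}
\newcommand{\smax}{s_{\max}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newtheorem{theorem}{Theorem}[section]
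\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Polynomial-Time Importance Sampling for the Survival of\\
Brownian Motion among Poissonian Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the probability that Brownian motion survives for a long time
among hard Poissonian obstacles can be estimated to small relative error in
polynomial time, in every fixed dimension $d\ge2$ and for every fixed obstacle
radius. At time $T^{1+2/d}$ this probability is exponentially small in $T$.
Blanchet, Dupuis and Liu recently gave an unbiased estimator whose work and
relative variance are $e^{o(T)}$. Our estimator has relative root mean squared
error at most $\epsilon$ and uses $(T/\epsilon)^{O(1)}$ operations, for every
$\epsilon$ down to $\exp(-T^{1/(50d^2)})$. A randomized correction makes it
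exactly unbiased and asymptotically optimal, with polynomial expected work.
The method changes the law of the obstacles. The optimal law is dominated, up
to a polynomial factor, by a mixture of attractive point processes, and a
covariance inequality derived from dilations shows that each of them can be
sampled by a rapidly mixing Gibbs sampler.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications.}
Primary 65C05, 60K37; secondary 60J65, 60G55, 68W20.

\tableofcontents

\section{Introduction}

This paper gives a polynomial-time Monte Carlo method for the survival
probability of Brownian motion among Poissonian obstacles. Fix $d\ge2$ and
$a>0$, and put a closed ball of radius $a$ at each point of a unit-intensity
Poisson process on $\R^d$. An independent standard Brownian motion misses all
these balls until time $T^{1+2/d}$ with probability
\[
 \alpha_T=\E\exp\bigl\{-T\,|W_T^{aT^{-1/d}}|\bigr\},
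\]
where $W_T^\rho$ is the Wiener sausage of radius $\rho$ up to time $T$. We want
to compute $\alpha_T$ to a prescribed relative accuracy when $T$ is large.

Much is known about how survival occurs. Donsker and Varadhan \cite{DV} proved
that $\alpha_T=e^{-JT+o(T)}$ for an explicit $J>0$. Sznitman \cite{Sz91} and
Povel \cite{Povel} showed that the surviving path stays in a ball of
asymptotically deterministic radius; see also \cite{Bolt,Sz98}. For the lattice
model, Ding, Fukushima, Sun and Xu \cite{DFSX} and Berestycki and Cerf
\cite{BC} showed that a slightly smaller ball is covered by the path. These
results do not determine $\alpha_T$ within a constant factor. They leave
unresolved the contribution of the obstacles along the boundary of the ball,
whose number grows like a power of $T$.

Simulation studies such as \cite{BBB} come without efficiency guarantees. The
best guarantee known to us is due to Blanchet, Dupuis and Liu \cite{BDL}. They
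grow the path in blocks and select each block from a cloud of Brownian
candidates. Their estimator $Z_T$ is nonnegative and unbiased, has expected
work $e^{o(T)}$, and is \emph{asymptotically optimal}, meaning that
$\E Z_T^2\le e^{o(T)}\alpha_T^2$. A fixed relative accuracy therefore costs
$e^{o(T)}$. This cost is not polynomial: with the parameters of
\cite[Section~3]{BDL}, the last block of a single replication uses at least
$\exp\{cT^{(d+1)/(d+2)}\}$ candidates.

Our main result, Theorem~\ref{thm:main}, replaces this subexponential cost by a
polynomial one. For large $T$ and $\exp(-T^{1/(50d^2)})\le\epsilon<1$ we
construct an estimator $\widehat\alpha_T$ with
\[
 \E\Bigl(\frac{\widehat\alpha_T}{\alpha_T}-1\Bigr)^2\le\epsilon^2,
 \qquad \text{total work}\le (T/\epsilon)^{C},
\]
where $C$ depends only on $d$ and $a$. Corollary~\ref{cor:unbiased} gives an
exactly unbiased and asymptotically optimal version. It has polynomial expected
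work, and one run has relative error at most $\epsilon$ with probability
tending to one. That version can take negative values, and we do not show that
its relative variance is bounded.

We sample the obstacles first and the path afterwards. For given obstacles the
survival probability is easy to estimate, so the task is to sample the Poisson
process weighted by an exponential of the principal Dirichlet eigenvalue. The
proof has two main steps. The first covers a sublevel set of this eigenvalue by
polynomially many events $\{\Phi>1\}$, where each $\Phi$ is the mass of the
obstacle-avoiding paths under a positive measure. Tilting the Poisson law by
$e^{s\Phi}$ gives a model of Widom--Rowlinson type \cite{WR}, with obstacles as
one species and paths as the other. Such models have a monotone two-component
Gibbs sampler, introduced by H\"aggstr\"om, van Lieshout and M\o ller
\cite{HLM}.

The second step proves that this sampler mixes rapidly. The two species are
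separated by an interface, so we cannot rely on weak interaction. We use
instead that, once the obstacles are dilated, the paths push less strongly on
them. Combined with positive association and an integration by parts, this
yields a covariance inequality for all monotone functions
(Proposition~\ref{prop:cov}). The same inequality shows that the Chernoff bound
for $\{\Phi>1\}$ loses only a polynomial factor, which controls the second
moment.

The covariance inequality and the construction of the functions $\Phi$ are, to
our knowledge, new. Several other ingredients are borrowed. Mixtures of
exponential tilts go back to \cite{SB}, and grids over a few unstable
directions are used for low-rank Ising models in \cite{KLR}. Our finite-rank
reduction combines the Birman--Schwinger principle with a splitting in the
spirit of \cite{Num}. Comparison with a dilated copy is the device behind
Lavrentiev's principle in free boundary problems, and the geometric fact we use
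is related to Kneser's inequality for parallel sets \cite{Kneser}. We treat the
random center by the weighting of \cite{KLM}, use the product and median
constructions of \cite{JVV}, and remove bias by a one-level form of the
randomization in \cite{RG}.

Section~\ref{sec:target} reduces the problem to obstacles in a thin shell, and
Section~\ref{sec:alg} describes the method. Sections~\ref{sec:mix}
and~\ref{sec:second} prove the mixing and second-moment bounds, which are
combined in Section~\ref{sec:poly}. Section~\ref{sec:disc} lists what remains
open. The appendices prove the shell reduction and count operations.

\section{The target and the ideal obstacle law}\label{sec:target}

\subsection{Scaling and notation}

Constants $c,C>0$ depend only on $d$ and $a$ and may change between
occurrences. We always assume that $T$ exceeds such a constant. The open ball
with center $z$ and radius $\rho$ is $B(z,\rho)$, and $B_\rho=B(0,\rho)$. We
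write $E^{+\rho}$ for the closed $\rho$-neighborhood of $E$, $\hat x$ for
$x/|x|$, and $\mu F$ for $\int F\dd\mu$.

Let $\lambda(U)$ be the principal Dirichlet eigenvalue of $-\Delta$ on a
bounded open set $U$, and let $\phi_U\ge0$ be a corresponding eigenfunction of
unit $L^2$ norm. With $\lambda_d$ the eigenvalue of a ball of volume one,
$J=\min_{v>0}\{v+\frac12\lambda_dv^{-2/d}\}$. Let $\varrho$ be the radius of a
ball with the minimizing volume, and put
\[
 t=\frac{T}{2\varrho^2},\qquad \nu=\varrho^dT,\qquad
 r=\frac{a}{\varrho}\,T^{-1/d},\qquad \ls=\lambda(B_1),\qquad
 \delta=T^{-1/(48d^2)}.
\]
Under $\Pp$ let $\omega$ be a Poisson process of intensity $\nu$. Under $P_x$
let $X$ be Brownian motion from $x$ with generator $\Delta$. By scaling,
\[
 \alpha_T=\Pp\otimes P_0\{X[0,t]\cap\omega^{+r}=\varnothing\}.
\]
The Faber--Krahn inequality gives
\begin{equation}\label{eq:FK}
 \nu|U|+t\lambda(U)\ge JT,\qquad\text{with equality for } U=B_1 .
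\end{equation}

Let $\tau_U$ be the exit time from $U$. The bound
$\|e^{s\Delta}\|_{L^2\to L^\infty}\le s^{-d/4}$ and the spectral theorem give,
for $0<s_0\le s$,
\begin{equation}\label{eq:heat}
\begin{gathered}
 \|\phi_U\|_\infty\le e^{\lambda(U)},\qquad
 \sup_xP_x\{\tau_U>s\}\le s_0^{-d/4}|U|^{1/2}e^{-(s-s_0)\lambda(U)},\\
 \int P_x\{\tau_U>s\}\dd x\ge e^{-s\lambda(U)}\Bigl(\int\phi_U\Bigr)^2
 \ge e^{-(s+2)\lambda(U)}.
\end{gathered}
\end{equation}

\subsection{The spectral benchmark}

Let $\Lambda$ be an open cube centered at the origin, with side between $T^2$
and $2T^2$. Put $\lambda_\omega=\lambda(\Lambda\setminus\omega^{+r})$ and
$\cZ_T=\E e^{-t\lambda_\omega}$. The law
$\cZ_T^{-1}e^{-t\lambda_\omega}\Pp(\mathrm d\omega)$ is our benchmark for the
obstacles.

\begin{lemma}[Size of the benchmark]\label{lem:Z}
$e^{-JT-CrT}\le\cZ_T\le T^C\alpha_T$.
\end{lemma}

\begin{proof}
For the first bound, restrict to $\omega\cap B_{1+r}=\varnothing$ and use the
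equality case of \eqref{eq:FK}. By Jensen's inequality, \eqref{eq:heat} and
translation invariance,
$\cZ_T^{1+2/t}\le\E e^{-(t+2)\lambda_\omega}\le|\Lambda|\alpha_T$.
The first bound gives $\cZ_T^{2/t}\ge c$.
\end{proof}

\subsection{Reduction to a thin shell}

For $z\in\R^d$ define
\[
 E_z=\bigl\{X[0,t]\subset B(z,1+\delta)\setminus\omega^{+r},\quad
 \omega\cap B(z,1-\delta/2)=\varnothing\bigr\}.
\]
The next statement is a continuum form of the confinement and clearing results
of \cite{Sz91,Povel,DFSX,BC}. Since we need its error rate, we prove it in
Appendix~\ref{app:shell}.

\begin{proposition}[Shell localization]\label{prop:shell}
For every translate $\mathbb L$ of $T^{-1}\Z^d$,
\[
 0\le\alpha_T-\Pp\otimes P_0\Bigl(\bigcup_{z\in\mathbb L}E_z\Bigr)
 \le e^{-c/\delta}\alpha_T .
\]
\end{proposition}

Let $n(x)$ be $0$ for $|x|\le1-3\delta/4$, be $\nu$ for $|x|\ge1-\delta/2$, and
be linear in $|x|$ in between. Let $\Q$ be the Poisson law on $B_4$ with
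intensity $n$. Call an open set $U$ \emph{admissible} if
$B_{1-\delta}\subset U\subset B_{1+\delta}$. Since $r=o(\delta)$, the set
\[
 U_\omega=B_{1+\delta}\setminus\omega^{+r}
\]
is admissible $\Q$-almost surely. Let $N$ be the number of $z\in T^{-1}\Z^d$
for which $E_z$ occurs, and set
\[
 g(\omega)=\int E_x\bigl[\ind_{E_0}/N\bigr]\dd x,\qquad
 c_T=T^d\exp\Bigl\{-\int(\nu-n)\Bigr\}.
\]
On $E_0$ only centers with $|z|<3$ contribute to $N$. Hence $g$ depends only on
$\omega\cap B_4$.

\begin{lemma}[Centered representation]\label{lem:center}
We have $0\le\alpha_T-c_T\Q g\le e^{-c/\delta}\alpha_T$ and
$c_T\,\Q e^{-t\lambda(U_\omega)}\le T^C\alpha_T$.
\end{lemma}

\begin{proof}
The indicator of $\bigcup_{z\in\mathbb L}E_z$ is the sum over $z$ of
$\ind_{E_z}$ divided by the number of these events that occur. Translate the
term indexed by $z$ by $-z$, and average over a uniform translate $\mathbb L$.
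The averaged probability of the union is then $T^d\E g$. This equals
$c_T\Q g$, because $g$ vanishes unless $B_{1-\delta/2}$ is empty.
Proposition~\ref{prop:shell} gives the first claim.

On $B_4$, the law $\Pp$ is the superposition of $\Q$ and an independent Poisson
process of intensity $\nu-n$. Thus $\Pp\ge T^{-d}c_T\Q$. The second claim
follows from $\lambda(U_\omega)\ge\lambda_\omega$ and Lemma~\ref{lem:Z}.
\end{proof}

\section{Mixture importance sampling of the obstacles}\label{sec:alg}

\subsection{Deterministic parameters and a finite-rank splitting}

Fix $\rho_0<1$ and a nonzero radial $C^2$ function $V\ge0$, supported in
$\overline B_{\rho_0}$, such that the regular radial solution of
$\Delta y=(V-\ls)y$ with $y(0)=1$ satisfies
\begin{equation}\label{eq:y}
 y>0\ \text{ on }[0,1],\qquad y'(1)>0 .
\end{equation}
Such a $V$ exists. Take $0\le V\le\ls+1$ with $V=\ls+1$ on $B_\rho$. As
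$\rho\uparrow1$, the function $y$ converges in $C^1[0,1]$ to the regular radial
solution of $\Delta y=y$, which satisfies \eqref{eq:y}. Fix also
$\rho_0<\rho_1<\rho_2<\rho_3<1$ and a nonzero radial $C^2$ function $\chi\ge0$
supported in $\{\rho_1\le|x|\le\rho_2\}$. We take $V$ and $\chi$ piecewise
polynomial in $|x|$, and put $D=B_{\rho_3}$. The spectral parameter $\lambda$
ranges over
\[
 \cL=\{\lambda\in\ls+T^{-1}\Z:\ |\lambda-\ls|\le3\ls\delta\}.
\]

Since $V\ne0$, the principal eigenvalue of $-\Delta+V$ exceeds $\ls$ on some
fixed ball $B^\sharp\supset\overline B_1$. Hence $-\Delta+V-\lambda$ is
coercive on $H_0^1(U)$, uniformly over $\lambda\in\cL$ and open
$U\subset B_{1+2\delta}$. Its inverse $G_U^0$ preserves positivity and is
uniformly bounded on $L^\infty$.

We now cancel the effect of $V$, as seen from outside $D$, by a smoothing
operator. Let $(Y_{ki})_i$ be an orthonormal basis of the spherical harmonics
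of degree $k$, regarded as functions of $\hat x$, with the one of degree zero
positive. Put
\[
 \sP_k\phi=\sum_i\langle\phi,\chi Y_{ki}\rangle\,\chi Y_{ki}.
\]
For $Y=Y_{ki}$, let $h_k^0$ and $h_k$ solve $(-\Delta-\lambda)h_k^0=0$ and
$(-\Delta+V-\lambda)h_k=0$ in $D$, with boundary values $Y$. Define
\[
 e_k=\langle Vh_k^0,h_k\rangle,\quad a_k=\langle\chi Y,h_k\rangle,\quad
 \kappa_k=\langle\chi Y,G_D^0\chi Y\rangle,\quad
 j_k=\frac{e_k}{a_k^2+e_k\kappa_k},\quad \sJ=\sum_{k\ge0}j_k\sP_k,
\]
and the quadratic forms
\[
 q(\phi)=\int\bigl(|\nabla\phi|^2-\lambda\phi^2\bigr),\qquad
 \tilde q(\phi)=q(\phi)+\langle\phi,(V-\sJ)\phi\rangle .
\]

\begin{lemma}[Compensation]\label{lem:comp}
We have $j_0\ge c$ and $0\le j_k\le C(\rho_0/\rho_1)^{2k}$. For every
$\phi\in H^1(\R^d)$, the forms $q$ and $\tilde q$ attain the same minimum on
$\phi+H^1_0(D)$. If $\phi$ has trace $\sum c_{ki}Y_{ki}$ on $\partial D$, the
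minimizer $\tilde\phi$ of $\tilde q$ satisfies
\begin{equation}\label{eq:coef}
 \langle\tilde\phi,\chi Y_{ki}\rangle=\frac{a_k\,c_{ki}}{1-j_k\kappa_k}.
\end{equation}
\end{lemma}

\begin{proof}
Write $h_k=(|x|/\rho_3)^k\,Y\,v(|x|)$. Then $v$ solves the radial equation
$\Delta v=(V-\lambda)v$ in dimension $d+2k$, with $v(\rho_3)=1$. So $v$ is the
mean of $\exp\int_0^\tau(\lambda-V)$ for Brownian motion in that dimension,
where $\tau$ is the time at which it reaches radius $\rho_3$. This time
decreases stochastically in $k$, and $\lambda\le\lambda(D)-c$. Hence
$c\le v\le C$ uniformly in $k$, and the same holds for $h_k^0$. It follows that
\[
 e_0\ge c,\qquad 0\le e_k\le C(\rho_0/\rho_3)^{2k},\qquad
 c(\rho_1/\rho_3)^k\le a_k\le C .
\]
Since $\kappa_k\le C$, this gives the bounds on $j_k$ and also
$j_k\kappa_k\le1-c$. In particular $\tilde q$ is coercive on $H_0^1(D)$, as is
$q$.

The two forms agree outside $D$. Inside $D$ both decompose over spherical
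harmonics, so it suffices to treat the trace $Y$. Let $q_0$ be the minimal
contribution of $D$ to $q$. By Green's identity, its minimal contribution to
$q+\int V\phi^2$ is $q_0+e_k$, attained at $h_k$. The minimizer of $\tilde q$
has the form $h_k+\xi G_D^0\chi Y$ with $\xi\in\R$, for which the contribution
is
\[
 q_0+e_k+\xi^2\kappa_k-j_k(a_k+\xi\kappa_k)^2 .
\]
This is least when $a_k+\xi\kappa_k=a_k/(1-j_k\kappa_k)$, which is
\eqref{eq:coef}. Its value there is
$q_0+e_k-j_ka_k^2/(1-j_k\kappa_k)=q_0$.
\end{proof}

Let $\eta>0$ be a small constant with $\eta\le j_0/2$; it is fixed in
Lemma~\ref{lem:dil}. For an integer $M$ define
\[
 \sS=\eta\sP_0+\sum_{k>M}j_k\sP_k,\qquad
 Au=\sum_{k\le M}\sum_i\sqrt{j_k-\eta\ind_{\{k=0\}}}\;u_{ki}\,\chi Y_{ki},
\]
so that $\sJ=AA^*+\sS$. The kernel of $\sP_k$ is bounded in absolute value by
$C(k+1)^d\chi(x)\chi(x')$. By Lemma~\ref{lem:comp} we can therefore fix $M$,
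independent of $T$ and $\lambda$, such that
\begin{equation}\label{eq:S}
 \sS(x,x')=\chi(x)\chi(x')\,\mathsf s(\hat x,\hat x'),\qquad
 0\le\mathsf s\le C\eta,
\end{equation}
with $C$ independent of $\eta$. The vectors $u$ lie in a space of fixed
dimension. Let $u^\circ$ be the coordinate vector of degree zero, and put
\[
 \cU=\{u:\ u_{ki}\in T^{-2}\Z,\ |u|\le1,\ |u-u^\circ|\le\eta'\}.
\]
We take the constant $\eta'>0$ so small that, for $u\in\cU$,
\begin{equation}\label{eq:f}
 f:=Au=c_\lambda\,\chi(x)\,\mathsf f(\hat x),\qquad
 |\mathsf f-1|\le\eta,\qquad c\le c_\lambda\le C.
\end{equation}

\subsection{Guides and their tour representation}

Fix $(\lambda,u)\in\cL\times\cU$ and put $\sQ=V-\lambda-\sS$. For small $\eta$
the operator $-\Delta+\sQ$ is uniformly coercive on $H_0^1(U)$ for open
$U\subset B_{1+2\delta}$. Its inverse is
$G_U=\sum_{k\ge0}G_U^0(\sS G_U^0)^k$. The \emph{guide} is
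\begin{equation}\label{eq:Phi}
 \Phi_{\lambda,u}(U)=\langle f,G_Uf\rangle
 =\max_{\phi\in H_0^1(U)}
 \bigl\{2\langle f,\phi\rangle-\langle\phi,(-\Delta+\sQ)\phi\rangle\bigr\}.
\end{equation}
We usually omit the subscripts, and we write $\Phi(\omega)=\Phi(U_\omega)$.

A \emph{piece} is a continuous path $\gamma$ of finite duration $\tau$, with
initial point $\gamma^-$ and final point $\gamma^+$. Let $P_x^\tau$ be the law
of $X$ on $[0,\tau]$, and give pieces the measure
\[
 \mathsf w(\mathrm d\gamma)=\ind_{\{\gamma\subset B_{1+2\delta}\}}
 \exp\Bigl\{\int_0^\tau(\lambda-V(\gamma_s))\dd s\Bigr\}
 P_x^\tau(\mathrm d\gamma)\dd x\dd\tau .
\]
A \emph{tour} is a finite sequence $\gamma=(\gamma_0,\dots,\gamma_k)$ of
pieces. In set operations we identify it with the union of their ranges. On
tours with $k+1$ pieces, $k\ge0$, put
\[
 m(\mathrm d\gamma)=f(\gamma_0^-)\,f(\gamma_k^+)
 \prod_{i=1}^k\sS(\gamma_{i-1}^+,\gamma_i^-)
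 \prod_{i=0}^k\mathsf w(\mathrm d\gamma_i).
\]
By \eqref{eq:S} and \eqref{eq:f}, $m$ is a positive measure. Let
$\ell_\Sigma(\gamma)$ be the total time that $\gamma$ spends in a Borel set
$\Sigma$.

\begin{lemma}[Tour representation]\label{lem:tour}
For open $U\subset B_{1+2\delta}$ and $k\ge0$,
\begin{equation}\label{eq:kac}
 \Phi(U)=m\{\gamma\subset U\}\le C,\qquad
 m(\ell_\Sigma^k;\gamma\subset U)
 =k!\,\langle f,G_U(\ind_\Sigma G_U)^kf\rangle .
\end{equation}
For every finite $\omega$, the map $x\mapsto\Phi(\omega\cup\{x\})$ is
$(C/r)$-Lipschitz on $\{|x|\ge1-\delta\}$.
\end{lemma}

\begin{proof}
Apply the Feynman--Kac formula to each piece and sum the series for $G_U$.
This gives the first identity. For the second, replace $V$ by
$V-\theta\ind_\Sigma$, keeping $f$ and $\sS$ fixed, and expand in small
$\theta$.

For the last claim it suffices to show that
$m\{r<\dist(x,\gamma)\le r+h\}\le Ch/r$ for $0<h<r$. Let
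$\mathsf w_\chi=\chi(\gamma^-)\chi(\gamma^+)\mathsf w$, which has mass at most
$C$. On tours with $k+1$ pieces,
\begin{equation}\label{eq:mdom}
 m\le C(C\eta)^k\,\mathsf w_\chi^{\otimes(k+1)} .
\end{equation}
So it is enough to prove the bound for a single piece under $\mathsf w_\chi$.
Such a piece hits $\overline B(x,r+h)$, then leaves $B(x,2r)$ without hitting
$\overline B(x,r)$, and then ends in the support of $\chi$. Apply the strong
Markov property at the first two of these times.

The first stage has expected weight at most $C$. This follows by optional
stopping, because the principal eigenfunction of $-\Delta+V$ on $B^\sharp$ is a
supersolution for $-\Delta+V-\lambda$ and lies between two positive constants
on $B_{1+2\delta}$. The weight of the second stage is bounded by the radial
solution of $\Delta v+\lambda v=0$ with value $0$ at radius $r$ and $1$ at
radius $2r$. By scaling, this is at most $Ch/r$. The third stage contributes at
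most $\|G^0_{B_{1+2\delta}}\chi\|_\infty\le C$.
\end{proof}

\subsection{Tilted laws, Gibbs sampler, and estimator}

For $s\ge0$ put
\[
 z_{\lambda,u,s}=\Q e^{s\Phi_{\lambda,u}},\qquad
 \mu_{\lambda,u,s}=z_{\lambda,u,s}^{-1}\,e^{s\Phi_{\lambda,u}}\,\Q .
\]
Let $\smax=\lceil T^3\rceil$ and $\cI=\cL\times\cU\times\{1,\dots,\smax\}$, so
that $|\cI|\le T^C$. Our proposal is the uniform mixture of these laws. Its
density with respect to $\Q$ is
\begin{equation}\label{eq:p}
 p(\omega)=\frac1{|\cI|}\sum_{(\lambda,u,s)\in\cI}
 \frac{e^{s\Phi_{\lambda,u}(\omega)}}{z_{\lambda,u,s}} .
\end{equation}

Take $\omega\sim\Q$ and an independent Poisson process $\Gamma$ of tours in
$B_{1+\delta}$ with intensity $sm$, and condition on $\dist(\omega,\Gamma)>r$.
By \eqref{eq:kac}, the resulting law of $\omega$ is $\mu_{\lambda,u,s}$. One
step of the Gibbs sampler $\cK$ for this pair is as follows.
\begin{enumerate}
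\item Draw Poisson tours with intensity $sm$. Let $\Gamma$ consist of those
contained in $U_\omega$.
\item Draw points from $\Q$. Let the new $\omega$ consist of those outside
$\Gamma^{+r}$.
\end{enumerate}
The kernel $\cK$ is reversible for $\mu_{\lambda,u,s}$. Chains driven by the
same Poisson draws preserve inclusion.

\medskip
\noindent\textbf{Algorithm 1. Mixture sampling with a splitting weight}

\smallskip
\noindent\textbf{Input:} $T$ and $\epsilon$. For a large constant $C_0$, put
$\zeta=(\epsilon/T)^{C_0}$ and $L=\lceil\zeta^{-3}\rceil$.

A \emph{draw} from $\mu_{\lambda,u,s}$ is the state after $L$ Gibbs steps from
$\varnothing$. An \emph{evaluation} $\widehat\Phi_{\lambda,u}(\omega)$ is $1/L$
times the number of tours contained in $U_\omega$ in a fresh Poisson process of
intensity $Lm$.
\begin{enumerate}
\item For each $(\lambda,u)$ and each $s=0,\dots,\smax-1$, average
$\exp\widehat\Phi_{\lambda,u}$ over $L$ independent draws from
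$\mu_{\lambda,u,s}$. Let $\hat z_{\lambda,u,s}$ be the product of the first $s$
of these averages.
\item Repeat the following $L$ times, independently.
\begin{enumerate}
\item Choose an index uniformly from $\cI$ and draw $\omega$ from its law.
\item Evaluate every $\widehat\Phi_{\lambda,u}(\omega)$. Form $\hat p$ by using
$\widehat\Phi$ and $\hat z$ in \eqref{eq:p}. Let $\hat\lambda$ be the least
$\lambda\in\cL$ with $\widehat\Phi_{\lambda,u}(\omega)>1+\zeta$ for some $u$, or
$\ls$ if there is none.
\item Put $k_*=\lceil\hat\lambda t/\log2\rceil$, and start one particle at a
uniform point of $B_2$. At the start of each of $k_*$ periods of length
$t/k_*$, replace every particle by two. Particles move as independent copies of
$X$ and die on leaving $U_\omega$.
\item Let $\hat g$ be $|B_2|2^{-k_*}$ times the sum of $\ind_{E_0}/N$ over the
ancestral paths of the survivors. Record $c_T\hat g/\hat p$.
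\end{enumerate}
\end{enumerate}
\noindent\textbf{Output:} the mean of the $L$ recorded values.

\medskip
We analyze the algorithm with continuous paths. Appendix~\ref{app:work}
replaces them by finite skeletons.

\section{Dilation and rapid mixing}\label{sec:mix}

In this section $(\lambda,u)$ is fixed and $\mu_s=\mu_{\lambda,u,s}$. Functions
of $\omega$ are called increasing or decreasing with respect to inclusion. Thus
$\Phi(\omega)$ is decreasing.

\subsection{The guide under dilation}

The next lemma says that dilation shrinks the increments of the guide at a
uniform rate, up to a very small error.

\begin{lemma}[Dilation of the guide]\label{lem:dil}
If $\eta$ is small enough, there is $c_0>0$ with the following property. For
each fixed $T$, uniformly over admissible $U$,
\[
 \Phi(e^\theta U)=\Phi(U)+\theta\dot\Phi(U)+O(\theta^2)\qquad(\theta\to0).
\]
Moreover, there is a function $\cR$ with $0\le\cR\le e^{-c/\delta^2}$ such that
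$\dot\Phi+c_0\Phi-\cR$ does not increase when the admissible set $U$ is
enlarged.
\end{lemma}

\begin{proof}
By homogeneity we may take $c_\lambda=1$ in \eqref{eq:f}. Constants in this
proof do not depend on $\eta$.

\smallskip\noindent\emph{Step 1: the derivative.}
In \eqref{eq:Phi} for $e^\theta U$, make the substitution
$\phi\mapsto e^{(d-2)\theta/2}\phi(e^\theta\cdot)$. This preserves the Dirichlet
energy and returns the domain to $U$. It replaces $f$, $V-\lambda$ and $\sS$ by
\[
 e^{(d+2)\theta/2}f(e^\theta x),\qquad e^{2\theta}(V(e^\theta x)-\lambda),
 \qquad e^{(d+2)\theta}\sS(e^\theta x,e^\theta x').
\]
These are $C^2$ in $\theta$ in the uniform norm; a dot denotes the derivative
at $0$. The resolvent identity gives the expansion, with $v_U=G_Uf$ and
\[
 \dot\Phi(U)=2\langle\dot f,v_U\rangle-\langle v_U,\dot\sQ v_U\rangle .
\]
Only radial derivatives occur. Hence \eqref{eq:S} and \eqref{eq:f} give
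$|\dot\sS(x,x')|\le C\eta$ and $|\dot f-\dot\chi|\le C\eta$, where
$\dot\chi=(x\cdot\nabla+\frac{d+2}2)\chi$.

Let $U'\subset U$ be admissible, and put $\psi=v_U-v_{U'}$. The series for
$G_U$ shows that $\psi\ge0$. With $\Sigma=B_{1+\delta}\setminus B_{1-\delta}$
and $H=2\dot f-\dot\sQ(v_U+v_{U'})$,
\begin{equation}\label{eq:incr}
 \dot\Phi(U)-\dot\Phi(U')=\int_{B_{1-\delta}}\psi H
 +2\lambda\int_\Sigma\bigl(v_U^2-v_{U'}^2\bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: the interior term.}
Put $Q_\circ=V-\ls$. Let $v_\circ$ be the radial solution of
$(-\Delta+Q_\circ)v_\circ=\chi$ in $B_1$ that vanishes on $\partial B_1$. We have
$v_U=G_U^0\chi+O(\eta)$ uniformly, and $G_U^0\chi$ lies between the
corresponding radial solutions on $B_{1-\delta}$ and $B_{1+\delta}$. So $v_U$
and $v_{U'}$ equal $v_\circ+O(\eta+\delta)$ on $B_{1-\delta}$, and there
\[
 H=2H_\circ+O(\eta+\delta),\qquad
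 H_\circ=\dot\chi-(2Q_\circ+x\cdot\nabla Q_\circ)v_\circ .
\]
Put $\tilde v=(x\cdot\nabla+\frac{d-2}2)v_\circ$. Differentiating the equation
for $v_\circ$ gives $H_\circ=(-\Delta+Q_\circ)\tilde v$. Since
$v_\circ''(1)=-(d-1)v_\circ'(1)$, we have $\tilde v(1)=v_\circ'(1)$ and
$\tilde v'(1)=-\frac{d-2}2v_\circ'(1)$. Also $v_\circ'(1)<0$ by Hopf's lemma.
Green's identity and \eqref{eq:y} now give
\begin{equation}\label{eq:sign}
 \int_{B_1}yH_\circ
 =|\partial B_1|\,v_\circ'(1)\Bigl(y'(1)+\frac{d-2}2\,y(1)\Bigr)<0 .
\end{equation}

In $B_{1-\delta}$ we have
$(-\Delta+Q_\circ)\psi=(\lambda-\ls)\psi+\sS\psi$. Let $\bar\psi$ be the
spherical mean of $\psi$ on this ball. Because $\psi\ge0$, the spherical mean of
the right side is at most $C(\eta+\delta)\sup\bar\psi$ in absolute value.
Gronwall's inequality for the integrated radial equation gives
$|\bar\psi-\psi(0)y|\le C(\eta+\delta)\sup\bar\psi$. For small $\eta$ it follows
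that
\[
 \bar\psi=\psi(0)\bigl(y+O(\eta+\delta)\bigr).
\]
Using $\psi\ge0$ once more,
\[
 \int_{B_{1-\delta}}\psi H
 =\psi(0)\Bigl(2\int_{B_1}yH_\circ+O(\eta+\delta)\Bigr),
 \qquad \Phi(U)-\Phi(U')=\langle f,\psi\rangle\le C\psi(0).
\]
By \eqref{eq:sign} we can fix $\eta$ and $c_0$ so that the first term in
\eqref{eq:incr} is at most $-2c_0(\Phi(U)-\Phi(U'))$.

\smallskip\noindent\emph{Step 3: the shell term.}
Put $\cR(U)=m((2\lambda\ell_\Sigma-c_0)_+;\gamma\subset U)$. By \eqref{eq:kac},
\[
 2\lambda\int_\Sigma v_U^2-\cR(U)
 =m\bigl(\min\{2\lambda\ell_\Sigma,c_0\};\gamma\subset U\bigr).
\]
From $U'$ to $U$ this grows by at most $c_0(\Phi(U)-\Phi(U'))$. Together with
Step~2, this proves the monotonicity.

For $\phi\in H_0^1(B_{1+\delta})$, integration along rays and coercivity give
$\int_\Sigma\phi^2\le C\delta^2\langle\phi,(-\Delta+\sQ)\phi\rangle$. Hence
$\|G_U^{1/2}\ind_\Sigma G_U^{1/2}\|\le C\delta^2$. By \eqref{eq:kac},
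$m(e^{c\ell_\Sigma/\delta^2};\gamma\subset U)\le C$, which bounds $\cR$.
\end{proof}

\subsection{A covariance inequality for monotone functions}

We use the point-process form of the FKG--Holley--Preston inequality \cite{GK}.
Consider two finite point processes with densities with respect to the same
Poisson process, and with Papangelou intensities $b_1$ and $b_2$. If
$b_1(x,\xi_1)\le b_2(x,\xi_2)$ whenever $\xi_1\subset\xi_2$, then the first
process is stochastically smaller than the second. If $b_1(x,\cdot)$ is
increasing, then the first process is positively associated: any two bounded
increasing functions have nonnegative covariance.

Relative to Lebesgue measure, $\mu_s$ has Papangelou intensity
\begin{equation}\label{eq:b}
 b(x,\omega)=n(x)\,e^{-s(\Phi(\omega)-\Phi(\omega\cup\{x\}))}
 =n(x)\exp\bigl(-s\,m\{\gamma\subset U_\omega,\ \dist(x,\gamma)\le r\}\bigr).
\end{equation}
This is increasing in $\omega$, so $\mu_s$ is positively associated. Let
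$w=1+|\nabla n|/n$ where this is defined, and $w=1$ elsewhere. Then
$W:=\int_{B_4}wn\le CT$. For a bounded decreasing function $F$ of finite
subsets of $B_4$, put
\[
 \cD_s(F)=\int\!\!\int_{B_4}\bigl(F(\omega)-F(\omega\cup\{x\})\bigr)\,
 w(x)\,b(x,\omega)\dd x\,\mu_s(\mathrm d\omega).
\]

\begin{proposition}[Covariance inequality]\label{prop:cov}
For all real $s\ge1$ and all bounded decreasing $F\ge0$,
\[
 \Cov_{\mu_s}(F,\Phi)\le\frac Cr\,\cD_s(F)+Ce^{-c/\delta^2}\mu_sF .
\]
\end{proposition}

\begin{proof}
Keep $T,s,F$ fixed and let $\theta\downarrow0$. Let $\Q^\theta$ be the Poisson
law on $B_4$ with intensity $n_\theta(x)=e^{d\theta}n(e^\theta x)\ge n(x)$. Put
\[
 r_\theta=e^{-\theta}r,\qquad
 U^\theta_\omega=B_{e^{-\theta}(1+\delta)}\setminus\omega^{+r_\theta},
\]
so that $e^\theta U_\omega^\theta=U_{e^\theta\omega}$. For small $\theta$ the set
$U_\omega^\theta$ is admissible $\Q^\theta$-almost surely. Define probability
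measures
\[
 \mu^\theta\propto e^{s\Phi(e^\theta U^\theta_\omega)}\,\Q^\theta,\qquad
 \tilde\mu^\theta\propto e^{s\Phi(U_\omega^\theta)}\,\Q^\theta .
\]
Both equal $\mu_s$ at $\theta=0$. We bound the derivative of $\mu^\theta F$ from
below and from above.

\smallskip\noindent\emph{Step 1: integration by parts.}
For $\mathbf x=(x_1,\dots,x_k)$ put
$\mathsf p(\mathbf x)=e^{s\Phi(\mathbf x)}\prod_in(x_i)$. Then
$\mu^\theta F=I_\theta(F)/I_\theta(1)$, where
\[
 I_\theta(F)=\sum_{k\ge0}\frac1{k!}\int_{B_4^k}F(\mathbf x)\,
 e^{kd\theta}\,\mathsf p(e^\theta\mathbf x)\dd\mathbf x .
\]
By Lemma~\ref{lem:tour}, $\mathsf p$ is Lipschitz, with a constant at most
exponential in $k$. So we may differentiate under the sum and the integral. At
$\theta=0$ the derivative of $e^{kd\theta}\mathsf p(e^\theta\mathbf x)$ is
$\sum_i\dv_{x_i}(x_i\mathsf p)$ almost everywhere. Since
$\mathsf p(\omega\cup\{x\})=\mathsf p(\omega)b(x,\omega)$, symmetry gives
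\[
 \frac{I_0'(F)}{I_0(1)}=\int\!\!\int_{B_4}F(\omega\cup\{x\})\,
 \dv_x\bigl(x\,b(x,\omega)\bigr)\dd x\,\mu_s(\mathrm d\omega).
\]
Near $\partial B_4$ we have $b=\nu$, so
$\int_{B_4}\dv_x(xb)\dd x=d\nu|B_4|$ for every $\omega$. Also
$|\dv_x(xb)|\le C(s/r)\,wb$ by Lemma~\ref{lem:tour}. Therefore
\begin{equation}\label{eq:lower}
 \frac{\mathrm d}{\mathrm d\theta}\mu^\theta F\Big|_{\theta=0}
 =\int\!\!\int_{B_4}\bigl(F(\omega\cup\{x\})-F(\omega)\bigr)\dv_x(xb)\dd x\dd\mu_s
 \ge-\frac{Cs}r\,\cD_s(F).
\end{equation}

\smallskip\noindent\emph{Step 2: dilation increases uncovered mass.}
Write $n(E)=\int_En$. We claim that for compact sets $\gamma$ and $\Gamma$,
\begin{equation}\label{eq:geom}
 n\bigl((e^\theta\gamma)^{+r}\setminus(e^\theta\Gamma)^{+r}\bigr)
 \ge n\bigl(\gamma^{+r}\setminus\Gamma^{+r}\bigr).
\end{equation}
First let $\gamma=\{x\}$. Suppose that $|v|\le r$ and
$x+v\notin\Gamma^{+r}$. For $x'\in\Gamma$, the convex set $\overline B(v,r)$
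contains $0$ and does not contain $x'-x$. Hence it does not contain
$e^\theta(x'-x)$. So the translation $x+v\mapsto e^\theta x+v$ maps the set on
the right of \eqref{eq:geom} into the set on the left. If $n(x+v)>0$, then
$|x+v|>r$, so $x\cdot(x+v)>0$ and $|e^\theta x+v|\ge|x+v|$. Since $n$ is
radially nondecreasing, \eqref{eq:geom} holds for one point.

Adding points one at a time proves \eqref{eq:geom} for finite $\gamma$. For
compact $\gamma$, exhaust a countable dense subset, and use that the level set
$\{\dist(\cdot,\gamma)=r\}$ is Lebesgue-null.

\smallskip\noindent\emph{Step 3: $\tilde\mu^\theta F\le\mu_sF$.}
The law $\tilde\mu^\theta$ is the obstacle marginal of the two-species model
with intensity $n_\theta$, exclusion distance $r_\theta$, and tours in
$B_{e^{-\theta}(1+\delta)}$. Since $n_\theta(E)=n(e^\theta E)$, the tour marginal
of that model has Papangelou intensity
\[
 \ind_{\{e^\theta\gamma\subset B_{1+\delta}\}}
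 \exp\bigl\{-n\bigl((e^\theta\gamma)^{+r}\setminus(e^\theta\Gamma)^{+r}\bigr)\bigr\}
\]
relative to $sm$. This is increasing in $\Gamma$, and by \eqref{eq:geom} it is
at most its value at $\theta=0$. So the tour process at $\theta$ is
stochastically smaller than the one at $0$. Given the tours, the obstacles are
Poisson with intensity $n_\theta$ outside $\Gamma^{+r_\theta}$. As
$n_\theta\ge n$ and $r_\theta\le r$, the law $\tilde\mu^\theta$ is stochastically
larger than $\mu_s$.

\smallskip\noindent\emph{Step 4: the remaining tilt.}
By Lemma~\ref{lem:dil},
\[
 \mu^\theta F=\tilde\mu^\theta F
 +s\theta\,\Cov_{\tilde\mu^\theta}\bigl(F,\dot\Phi(U_\omega^\theta)\bigr)
 +O(\theta^2).
\]
The function $(\dot\Phi+c_0\Phi-\cR)(U^\theta_\omega)$ is increasing in $\omega$,
and $F$ is decreasing. The law $\tilde\mu^\theta$ is positively associated, for
the same reason as $\mu_s$. Hence
\[
 \Cov_{\tilde\mu^\theta}\bigl(F,\dot\Phi(U_\omega^\theta)\bigr)
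 \le-c_0\Cov_{\tilde\mu^\theta}\bigl(F,\Phi(U_\omega^\theta)\bigr)
 +e^{-c/\delta^2}\tilde\mu^\theta F .
\]
As $\theta\downarrow0$, Lemmas~\ref{lem:dil} and~\ref{lem:tour} give
$\Phi(U_\omega^\theta)=\Phi(e^\theta\omega)+O(\theta)\to\Phi(\omega)$. In
particular $\tilde\mu^\theta\to\mu_s$ in total variation. Using Step~3,
\[
 \frac{\mathrm d}{\mathrm d\theta}\mu^\theta F\Big|_{\theta=0}
 \le-c_0s\,\Cov_{\mu_s}(F,\Phi)+s\,e^{-c/\delta^2}\mu_sF .
\]
Comparison with \eqref{eq:lower} completes the proof.
\end{proof}

\subsection{Convergence of the Gibbs sampler}

\begin{proposition}[Rapid mixing]\label{prop:mix}
Let $1\le s\le\smax$. After $k$ steps from $\varnothing$, the total variation
distance of the Gibbs sampler from $\mu_s$ is at most
$T^C(e^{-k/T^C}+e^{-c/\delta^2})$. For $s=0$ one step is exact.
\end{proposition}

\begin{proof}
The case $s=0$ is immediate. Let $s\ge1$, and put
$N_w(\omega)=\sum_{x\in\omega}w(x)$. By reversibility, the law after $k$ steps
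has density $F_k=\cK^kF_0$ with respect to $\mu_s$, where
$F_0=\ind_{\{\varnothing\}}/\mu_s\{\varnothing\}$. Each $F_k$ is bounded and
decreasing, with mean one. Put
\[
 D_k=\mu_sN_w-\mu_s(F_kN_w).
\]
Couple the chain monotonically with a stationary one. Then $D_k$ is the
expected total weight of the points where they differ. Since $w\ge1$, it bounds
the total variation distance. Also $D_0\le W$.

By \eqref{eq:b}, $\cK N_w(\omega)=\int_{B_4}w(x)b(x,\omega)\dd x$. The defining
identity of the Papangelou intensity gives
$\mu_s(FN_w)=\iint F(\omega\cup\{x\})\,wb\dd x\dd\mu_s$. With reversibility,
these yield
\[
 \cD_s(F_k)=D_k-D_{k+1},\qquad D_{k+1}=-\Cov_{\mu_s}(F_k,\cK N_w).
\]
For $\omega\subset\omega'$, formula \eqref{eq:b} also gives
$b(x,\omega')-b(x,\omega)\le s\,n(x)(\Phi(\omega)-\Phi(\omega'))$. So
$\cK N_w+sW\Phi$ is decreasing. By positive association and
Proposition~\ref{prop:cov},
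\[
 D_{k+1}\le sW\,\Cov_{\mu_s}(F_k,\Phi)
 \le A_T\bigl(D_k-D_{k+1}+e^{-c/\delta^2}\bigr),\qquad A_T=CsW/r\le T^C .
\]
Iterating, $D_k\le W\bigl(A_T/(1+A_T)\bigr)^k+A_Te^{-c/\delta^2}$.
\end{proof}

\section{Second-moment control}\label{sec:second}

\subsection{Covering the eigenvalue sublevel sets}

\begin{lemma}[Covering]\label{lem:cover}
Let $U$ be admissible and $\lambda\in\cL$.
\begin{enumerate}
\item[(i)] If $\Phi_{\lambda,u}(U)>1$ for some $u\in\cU$, then
$\lambda(U)<\lambda$.
\item[(ii)] If $\lambda(U)\le\lambda-1/T$, then $\Phi_{\lambda,u}(U)\ge1+c_1/T$
for some $u\in\cU$, where $c_1>0$ is a constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sJ=AA^*+\sS$, formula \eqref{eq:Phi} reads, for any vector $u$,
\begin{equation}\label{eq:var}
 \Phi_{\lambda,u}(U)=|u|^2-\min_{\phi\in H_0^1(U)}
 \bigl\{\tilde q(\phi)+|A^*\phi-u|^2\bigr\}.
\end{equation}
In case (i), $\tilde q$ takes a negative value on $H_0^1(U)$. By
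Lemma~\ref{lem:comp} so does $q$, which means that $\lambda(U)<\lambda$.

In case (ii), let $\tilde\phi$ minimize $\tilde q$ on $\phi_U+H_0^1(D)$, and put
$v=A^*\tilde\phi$. Then $\tilde q(\tilde\phi)\le q(\phi_U)\le-1/T$. Consider any
sequence of admissible sets with $T\to\infty$. Every weak $H^1$ limit of
$\phi_U$ is nonnegative, has unit $L^2$ norm, is supported in $\overline B_1$,
and has energy at most $\ls$. So it equals $\phi_{B_1}$. By compactness of the
trace map, the trace of $\phi_U$ converges in $L^2(\partial D)$ to a positive
constant, uniformly over admissible $U$. Thus \eqref{eq:coef} gives
$c\le|v|\le C$ and $v/|v|\to u^\circ$, uniformly.

Taking $\phi=\tilde\phi/|v|$ in \eqref{eq:var} gives
$\Phi_{\lambda,v/|v|}(U)\ge1+1/(T|v|^2)$. Round the coordinates of $v/|v|$
toward zero to obtain $u\in\cU$. This changes the guide by $O(T^{-2})$.
\end{proof}

\subsection{Polynomial domination by the mixture}

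\begin{lemma}[Sharpness of the Chernoff bound]\label{lem:chernoff}
Let $\Phi=\Phi_{\lambda,u}$ satisfy $\Phi(B_{1+\delta})\ge1+c_1/T$. Then some
$s\in\{1,\dots,\smax\}$ satisfies $\Q e^{s(\Phi-1)}\le T^C\,\Q\{\Phi>1\}$.
\end{lemma}

\begin{proof}
Put $\Psi(s)=\Q e^{s(\Phi-1)}$ and $\Psi_*=\min_{[1,\smax]}\Psi$. Let
$F=\ind_{\{\Phi>1\}}$, which is decreasing. If
$F(\omega)\ne F(\omega\cup\{x\})$, then
$\Phi(\omega\cup\{x\})\le1<\Phi(\omega)$, and so
$b(x,\omega)\le n(x)e^{-s(\Phi(\omega)-1)}$. Therefore
\[
 \cD_s(F)\le W\mu_s\bigl(Fe^{-s(\Phi-1)}\bigr)=W\,\Q F/\Psi(s).
\]
We have $\frac{\mathrm d}{\mathrm ds}\mu_sF=\Cov_{\mu_s}(F,\Phi)$ and
$\mu_1F\le C\,\Q F/\Psi(1)$. Integrating Proposition~\ref{prop:cov} over
$[1,\smax]$ gives
\[
 \mu_{\smax}F\le T^C\,\Q F/\Psi_*+T^Ce^{-c/\delta^2}.
\]
The empty configuration alone gives $\Psi(\smax)\ge e^{c_1T^2-CT}$. Hence
$1-\mu_{\smax}F\le1/\Psi(\smax)\le1/2$, and so $\Psi_*\le T^C\,\Q F$. Since
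$|(\log\Psi)'|\le C$, rounding the minimizer to an integer costs a constant
factor.
\end{proof}

\begin{proposition}[Domination]\label{prop:dom}
Whenever $U_\omega$ is admissible,
$c_T\,e^{-t\lambda(U_\omega)}\le T^C\alpha_T\,p(\omega)$.
\end{proposition}

\begin{proof}
Fix such a configuration $\omega_0$. Since
$\ls(1+\delta)^{-2}\le\lambda(U_{\omega_0})\le\ls(1-\delta)^{-2}$, there is
$\lambda\in\cL$ with $1/T\le\lambda-\lambda(U_{\omega_0})\le2/T$. Choose $u$ by
Lemma~\ref{lem:cover}(ii), and then $s$ by Lemma~\ref{lem:chernoff}. Keep only
this term in \eqref{eq:p}. Using $\Phi(\omega_0)>1$, then
Lemma~\ref{lem:cover}(i), and then Markov's inequality,
\[
 \frac1{p(\omega_0)}\le|\cI|\,\Q e^{s(\Phi-1)}
 \le T^C\,\Q\{\lambda(U_\omega)<\lambda\}
 \le T^Ce^{t\lambda}\,\Q e^{-t\lambda(U_\omega)}.
\]
Now use $t\lambda\le t\lambda(U_{\omega_0})+C$ and Lemma~\ref{lem:center}.
\end{proof}

\subsection{The splitting weight}

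\begin{lemma}[Splitting moments]\label{lem:split}
Fix $\omega$ with $U_\omega$ admissible, and suppose that
$0\le\hat\lambda-\lambda(U_\omega)\le2/T$. Then $\E\hat g=g(\omega)$ and
$\E\hat g^2\le CTe^{-2t\lambda(U_\omega)}$. The expected number of Brownian
segments in Step~2(c) is at most $CT$.
\end{lemma}

\begin{proof}
Without killing, each of the $2^{k_*}$ ancestral paths is a copy of $X$ with a
uniform start in $B_2$. This gives the mean. The hypothesis gives
$1\le2^{k_*}e^{-t\lambda(U_\omega)}\le C$. So, by \eqref{eq:heat},
\[
 2^k\sup_xP_x\{\tau_{U_\omega}>kt/k_*\}\le C\qquad(0\le k\le k_*).
\]
Thus any particle has at most $C$ expected living descendants in any later
generation. This bounds the number of segments. Classifying pairs of survivors
by the generation of their last common ancestor shows that the number of
survivors has second moment at most $Ck_*$. Finally,
$\ind_{E_0}/N\le1$ and $2^{-k_*}\le e^{-t\lambda(U_\omega)}$.
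\end{proof}

\section{Polynomial efficiency}\label{sec:poly}

Throughout this section,
\begin{equation}\label{eq:range}
 \exp\{-T^{1/(50d^2)}\}\le\epsilon<1 .
\end{equation}

\subsection{Accuracy and work of one run}

\begin{proposition}[Accuracy]\label{prop:acc}
If $C_0$ is large enough, the output of Algorithm~1 is within
$\epsilon\alpha_T/2$ of $\alpha_T$ with probability at least $0.9$.
\end{proposition}

\begin{proof}
Exponents $C$ in this proof do not depend on $C_0$. By \eqref{eq:range},
$\log(1/\zeta)=o(1/\delta)$. Proposition~\ref{prop:mix} therefore shows that
every draw is within $\zeta$ of its target law in total variation.

By Poisson concentration, an evaluation is within $\zeta$ of the guide except
with probability $2e^{-c/\zeta}$. We have $0\le\Phi\le C$ and
$z_{\lambda,u,s+1}/z_{\lambda,u,s}=\mu_{\lambda,u,s}e^\Phi$. By Hoeffding's
inequality, the average of $e^\Phi$ over $L$ draws is within $C\zeta$ of this
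ratio, again except with probability $2e^{-c/\zeta}$. There are at most $T^CL$
such events, so all these approximations hold with probability $1-o(1)$. In
that case, in every repetition of Step~2,
\[
 \hat p=p(\omega)\bigl(1+O(\smax\zeta)\bigr),\qquad
 0\le\hat\lambda-\lambda(U_\omega)\le2/T .
\]
The second bound follows from Lemma~\ref{lem:cover}, since $2\zeta<c_1/T$.

Consider the $L$ variables $c_T\hat g/p(\omega)$. For the analysis, in a
repetition with an inaccurate evaluation, recompute $\hat g$ with
$\hat\lambda=\lambda(U_\omega)$. The resulting variables are independent and
identically distributed. By Lemma~\ref{lem:split} and
Proposition~\ref{prop:dom}, their second moment given $\omega$ is at most
$T^C\alpha_T^2$. Their mean given $\omega$ is
$c_Tg(\omega)/p(\omega)\le T^C\alpha_T$. The law of $\omega$ is within $\zeta$ of
$p\,\Q$, so their mean is within $T^C\zeta\alpha_T$ of $c_T\Q g$.

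By Chebyshev's inequality and Lemma~\ref{lem:center}, with probability
$1-o(1)$ the output has relative error at most
$T^C\zeta+e^{-c/\delta}\le\epsilon/2$.
\end{proof}

We count work in the exact-real model of \cite[Appendix~A.4]{BDL}. Scalar
arithmetic, comparisons, square roots, exponentials, logarithms, memory
accesses, and uniform or normal draws each have unit cost. Finitely many real
constants depending only on $d$ and $a$ are stored in the program. The next
proposition is proved in Appendix~\ref{app:work}.

\begin{proposition}[Work]\label{prop:work}
There is a procedure that always stops within $(T/\epsilon)^C$ operations,
returns a nonnegative number, and can be coupled with Algorithm~1 so that the
two outputs agree with probability at least $0.9$.
\end{proposition}

\subsection{Final assembly}

\begin{theorem}[Polynomial efficiency]\label{thm:main}
Fix $d\ge2$ and $a>0$. There are constants $C,T_0$ with the following property.
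For every $T\ge T_0$ and every $\epsilon$ satisfying \eqref{eq:range}, a
randomized algorithm using at most $(T/\epsilon)^C$ operations returns
$\widehat\alpha_T\in[0,1]$ such that
\[
 \E\Bigl(\frac{\widehat\alpha_T}{\alpha_T}-1\Bigr)^2\le\epsilon^2,\qquad
 \Pr\bigl\{|\widehat\alpha_T-\alpha_T|>\epsilon\alpha_T\bigr\}\le e^{-T}.
\]
\end{theorem}

\begin{proof}
Run the procedure of Proposition~\ref{prop:work} independently
$2\lceil C_1T\rceil+1$ times. Let $\widehat\alpha_T$ be the smaller of $1$ and
the median output. By Proposition~\ref{prop:acc}, each run has relative error
at most $\epsilon/2$ with probability at least $0.8$. By Hoeffding's inequality,
$\widehat\alpha_T$ has this accuracy except with probability $e^{-cC_1T}$. Its
relative mean squared error is therefore at most
$\epsilon^2/4+\alpha_T^{-2}e^{-cC_1T}$. Lemma~\ref{lem:Z} gives
$\alpha_T\ge e^{-CT}$, so a large constant $C_1$ gives both claims.
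\end{proof}

The remaining bias can be removed by calling the estimator of \cite{BDL} very
rarely.

\begin{corollary}[Unbiased version]\label{cor:unbiased}
In the setting of Theorem~\ref{thm:main}, there is a real-valued estimator
$\widetilde Z_T$ with expected work at most $(T/\epsilon)^C$ such that
\[
 \E\widetilde Z_T=\alpha_T,\qquad
 \E\widetilde Z_T^2\le e^{o(T)}\alpha_T^2,\qquad
 \Pr\bigl\{|\widetilde Z_T-\alpha_T|>\epsilon\alpha_T\bigr\}
 \le2\exp\{-T^{(d+2)/(d+3)}\}.
\]
\end{corollary}

\begin{proof}
By \cite[Theorems~4.4, 6.5 and~A.1]{BDL}, the estimator $Z_T$ of that paper has
mean $\alpha_T$ and second moment $e^{o(T)}\alpha_T^2$. Its expected work is at
most $T^C$ times its largest candidate count. By the definitions in
\cite[Section~3]{BDL}, that count is at most $\exp\{T^{(d+1)/(d+2)}\log T\}$ for
large $T$.

Let $\xi$ be Bernoulli with mean $\pi_T=\exp\{-T^{(d+2)/(d+3)}\}$. With $\xi$,
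$Z_T$ and $\widehat\alpha_T$ independent, put
\[
 \widetilde Z_T=\widehat\alpha_T+\pi_T^{-1}\xi\,(Z_T-\widehat\alpha_T),
\]
and generate $Z_T$ only when $\xi=1$. The mean is $\alpha_T$, and the extra
expected work is bounded. The second moment is at most
$C\pi_T^{-1}(\E Z_T^2+\E\widehat\alpha_T^2)=e^{o(T)}\alpha_T^2$. Finally,
$\widetilde Z_T=\widehat\alpha_T$ except with probability $\pi_T$.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

Theorem~\ref{thm:main} shows that any fixed or inverse-polynomial relative
accuracy for $\alpha_T$ can be reached in time polynomial in the horizon. It is
a complexity statement. The exponent $C$ and the threshold $T_0$ given by the
proof are very large, and we make no claim of practical advantage at the
horizons simulated in \cite{BDL}.

We have not obtained an estimator that is at once exactly unbiased, of bounded
relative variance, and of polynomial expected work. Nor have we removed the
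lower bound on $\epsilon$ in \eqref{eq:range}. Both would seem to require an
efficient proposal for the configurations discarded in
Proposition~\ref{prop:shell}. The lattice model also remains open, because the
proof of Proposition~\ref{prop:cov} moves obstacles by arbitrarily small
amounts.

\appendix

\section{Proof of the shell localization}\label{app:shell}

We prove Proposition~\ref{prop:shell}. The first three steps follow the
strategy of \cite{Sz91,Povel}: coarse graining, stability of the Faber--Krahn
inequality, and a bound on excursions. The fourth is an obstacle-removal
argument in the spirit of the environment switching of \cite{DFSX}. We use the
theorem of Brasco, De Philippis and Velichkov \cite{BDV}: for every open
$\Omega\subset\R^d$ of finite measure,
\begin{equation}\label{eq:BDV}
 |\Omega|^{2/d}\lambda(\Omega)-\lambda_d
 \ge c\,\inf\Bigl\{\frac{|\Omega\triangle B|^2}{|B|^2}:\
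 B\text{ a ball with }|B|=|\Omega|\Bigr\}.
\end{equation}

\medskip\noindent\emph{Step 1: coarse graining.}
Divide space into cubic \emph{cells} of diameter $r$. Call a cell occupied if it
contains a point of $\omega$; it then lies in $\omega^{+r}$. Cells have volume of
order $1/T$, and they are occupied independently with a probability in $(0,1)$
that does not depend on $T$. Group them into cubic \emph{blocks} of side
$\ell\asymp T^{-1/(2d)}$, and choose $\Lambda$ to be tiled by blocks. Call a
block clear if less than a fraction $\ell$ of its cells is occupied. Let $K$ be
the union of the clear blocks in $\Lambda$. Put
\[
 \sigma=\ell^{1/3},\qquad \beta=\ell^{1/6},\qquad
 \text{so that } \beta^{1/d}\asymp\delta^4 .
\]

A function $\phi\in H_0^1(\Lambda\setminus\omega^{+r})$ vanishes on at least a
fraction $\ell$ of every block that is not clear. On such a block, with mean
value $\bar\phi$, Poincar\'e's inequality gives
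$\int\phi^2\le C\ell^{-1}\int(\phi-\bar\phi)^2\le C\ell\int|\nabla\phi|^2$.
Summing over blocks,
\begin{equation}\label{eq:poinc}
 \int_{K^c}\phi^2\le C\ell\int|\nabla\phi|^2 .
\end{equation}

A union bound over the set of occupied cells shows that a block is clear with
probability at most
$\exp\{-\nu\ell^d(1-C\ell\log(1/\ell))\}\le\exp\{-\nu\ell^d(1-\sqrt\ell)\}$.
With $\vartheta=1-2\sqrt\ell$, independence gives
\[
 \E e^{\vartheta\nu|K|}\le\bigl(1+e^{-\nu\ell^{d+1/2}}\bigr)^{T^C}\le2 .
\]
Let $\cG=\{\nu|K|+t\lambda_\omega\le(J+\sigma)T\}$. We have
$t-1\ge\vartheta t$, and both $\sqrt\ell$ and $r$ are $o(\sigma)$. Hence, by
Lemma~\ref{lem:Z},
\begin{equation}\label{eq:bad1}
 \E\bigl[e^{-(t-1)\lambda_\omega};\cG^c\bigr]\le2e^{-\vartheta(J+\sigma)T}
 \le e^{-\sigma T/2}\cZ_T .
\end{equation}

\medskip\noindent\emph{Step 2: the clear set is close to a unit ball.}
Work on $\cG$, where $|K|\le C$ and $\lambda_\omega\le C$. Let $\phi$ be the
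principal eigenfunction for $\lambda_\omega$, and put $\Omega=\{\phi>\sigma\}$.
By \eqref{eq:poinc},
\[
 |\Omega\setminus K|\le C\ell/\sigma^2=C\sigma,\qquad
 \|\phi-(\phi-\sigma)_+\|_2^2\le\sigma^2|K|+C\ell\le C\sigma^2 .
\]
Testing with $(\phi-\sigma)_+$ gives
$\lambda(\Omega)\le\lambda_\omega+C\sigma$. So, by \eqref{eq:FK},
\[
 JT\le\nu|\Omega|+t\lambda(\Omega)\le(J+C\sigma)T-\nu|K\setminus\Omega| .
\]
Thus $|K\triangle\Omega|\le C\sigma$. The minimum that defines $J$ is unique and
nondegenerate, so $|\Omega|=|B_1|+O(\sqrt\sigma)$. The same display bounds the
left side of \eqref{eq:BDV} by $C\sigma$. Hence $\Omega$ differs from some unit
ball by volume at most $C\sqrt\sigma=C\beta$. Moving the center to $\mathbb L$
changes this by $O(1/T)$. For a suitable constant $C_2$ we conclude that
$\cG\subset\bigcup_{z\in\mathbb L}\cG_z$, where
\[
 \cG_z=\{\lambda_\omega\le C_2,\ |K\triangle B(z,1)|\le C_2\beta\}.
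\]

\medskip\noindent\emph{Step 3: confinement.}
Work on $\cG_z$, and let
$U^{\rm out}=\Lambda\setminus(\omega^{+r}\cup\overline B(z,1))$. For
$\psi\in H_0^1(U^{\rm out})$, combine \eqref{eq:poinc} with H\"older's inequality
and the embedding $H^1\subset L^{2d/(d-1)}$. This gives
\[
 \int\psi^2\le C\ell\int|\nabla\psi|^2
 +C\,|K\setminus B(z,1)|^{1/d}\,\|\psi\|_{H^1}^2 ,
\]
and hence $\lambda(U^{\rm out})\ge c\delta^{-4}$.

Divide $[0,t]$ into intervals of equal length of order $\delta^3$. Suppose that
a path stays in $\Lambda\setminus\omega^{+r}$ and visits the complement of
$B(z,1+\delta)$. During one of the intervals it either oscillates by at least
$\delta$ or stays in $U^{\rm out}$. From any starting point, each alternative
has probability at most $T^Ce^{-c/\delta}$, by a Gaussian bound and by
\eqref{eq:heat} respectively. Apply the Markov property at both ends of the
interval, and use \eqref{eq:heat} for the remaining time. We obtain
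\begin{equation}\label{eq:bad2}
 P_0\{X[0,t]\subset\Lambda\setminus\omega^{+r},\
 X[0,t]\not\subset B(z,1+\delta)\}
 \le T^Ce^{-c/\delta}e^{-t\lambda_\omega}\quad\text{on }\cG_z .
\end{equation}

\medskip\noindent\emph{Step 4: clearing.}
Fix $z$ with $|z|<2$. Put $k_0=48d^2$ and $R_j=1-\delta/2+j\delta/(4k_0)$ for
$0\le j\le k_0$. Let $N_j$ be the number of occupied cells that meet
$B(z,R_j)$. These cells lie in $B(z,1)$. On $\cG_z$ their total volume is at
most $\ell|K|+|B(z,1)\setminus K|$, so
\[
 N_j\le C\beta T<T=\delta^{-k_0}.
\]
Suppose that $\cG_z$ occurs and that $\omega$ meets $B(z,1-\delta/2)$. Then
$N_0\ge1$, so some $j<k_0$ satisfies $1\le N_{j+1}\le N_j/\delta$. Let $\omega'$
be obtained by emptying all cells that meet $B(z,R_{j+1})$. We claim that
\begin{equation}\label{eq:gain}
 t(\lambda_\omega-\lambda_{\omega'})\ge cN_{j+1}/\delta .
\end{equation}

Let $\phi,\phi'$ be the principal eigenfunctions for $\omega,\omega'$. Both are
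bounded by $C$, by \eqref{eq:heat}. The clear set of $\omega'$ lies in
$K\cup B(z,1+\sqrt d\,\ell)$. So, by \eqref{eq:poinc}, both functions have $L^2$
mass $o(1)$ outside $B(z,1)$. Hence there is a constant $\rho<1$ such that both
have integral at least $c$ over $B(z,\rho)$.

The function $\phi'$ is superharmonic in $B'=B(z,R_{j+1}-r)$. By the mean value
inequality on balls of radius $(1+\rho)/2$, it is at least $c$ on
$B(z,(1-\rho)/4)$. A radial harmonic barrier then gives
$\phi'\ge c\,\dist(\cdot,\partial B')$ in $B'$. In particular
$\phi'\ge c\delta$ on $B''=B(z,R_j+r)$.

On $B''$ the ratio $v=\phi/\phi'$ has mean $\bar v\ge c$, and it vanishes on the
$N_j$ occupied cells. The ground-state representation and the
Sobolev--Poincar\'e inequality give
\begin{align*}
 \lambda_\omega-\lambda_{\omega'}
 &=\int\bigl(|\nabla\phi|^2-\lambda_{\omega'}\phi^2\bigr)
 \ge\int_{B''}(\phi')^2|\nabla v|^2\\
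 &\ge c\delta^2\|v-\bar v\|^2_{L^{2d/(d-1)}(B'')}
 \ge c\delta^2(N_j/T)^{1-1/d}.
\end{align*}
Since $(T/N_j)^{1/d}\ge c\beta^{-1/d}\ge c\delta^{-4}$, we get
$t(\lambda_\omega-\lambda_{\omega'})\ge cN_j/\delta^2$. This proves
\eqref{eq:gain}.

For fixed $j$, the configuration $\omega'$ is independent of $N_{j+1}$.
Moreover,
\[
 \Pp\{N_{j+1}=0\}\,\E e^{-t\lambda_{\omega'}}\le\cZ_T,\qquad
 \Pp\{N_{j+1}=k\}\le(CT)^k\,\Pp\{N_{j+1}=0\}.
\]
Summing over $j$ and using \eqref{eq:gain},
\begin{equation}\label{eq:bad3}
 \E\bigl[e^{-t\lambda_\omega};\ \cG_z,\
 \omega\cap B(z,1-\delta/2)\ne\varnothing\bigr]
 \le k_0\cZ_T\sum_{k\ge1}(CTe^{-c/\delta})^k\le T^Ce^{-c/\delta}\cZ_T .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
On $\cG$, choose measurably a point $z\in\mathbb L$ for which $\cG_z$ holds. If
the path survives and no event $E_{z'}$ with $z'\in\mathbb L$ occurs, then one
of the following holds.
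\begin{itemize}
\item The path leaves $\Lambda$. This has probability at most $e^{-cT^3}$.
\item It stays in $\Lambda$, and $\cG$ fails.
\item It stays in $\Lambda$, $\cG$ holds, and the path is not contained in
$B(z,1+\delta)$.
\item It stays in $B(z,1+\delta)$, so that $|z|<2$, and $\omega$ meets
$B(z,1-\delta/2)$.
\end{itemize}
There are $O(T^d)$ points $z\in\mathbb L$ with $|z|<2$. By \eqref{eq:heat},
\eqref{eq:bad1}, \eqref{eq:bad2} and \eqref{eq:bad3}, the four cases have total
probability at most $T^Ce^{-c/\delta}\cZ_T$. Lemma~\ref{lem:Z} gives the upper
bound in Proposition~\ref{prop:shell}, after decreasing $c$. The lower bound
holds because every $E_z$ implies survival.\qed

\section{Discretization and total work}\label{app:work}

We prove Proposition~\ref{prop:work}. Here \emph{polynomial} means at most
$L^C$. Algorithm~1 uses polynomially many Poisson processes. Each has intensity
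$n$, or an intensity $sm$ with $s\le L$.

\medskip\noindent\emph{Step 1: generating tours.}
By \eqref{eq:mdom} and \eqref{eq:kac}, the number of pieces and the total
duration have exponential tails under $m$. By \eqref{eq:mdom}, the tours with a
piece of duration less than $\tau\le1$ have mass $O(\tau)$. So, with probability
at least $0.99$, every tour in the run has at most $C\log L$ pieces, total
duration at most $C\log L$, and no piece shorter than $L^{-C}$. We discard all
other tours.

Consider the following proposal law. The number of pieces is geometric with
parameter $1/2$. The pieces are independent copies of $X$, with uniform starts
in $B_1$ and unit exponential durations. On the retained tours, $m$ has an
explicit density with respect to this law, and the density is at most $L^C$.
Hence each tour process is obtained by thinning a Poisson number of proposals
with polynomial mean.

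With probability $1-o(1)$ all evaluations are accurate, as in the proof of
Proposition~\ref{prop:acc}. Lemma~\ref{lem:split} then bounds the expected
number of segments in Step~2(c). By Markov's inequality, with probability at
least $0.98$ the run stays within a fixed polynomial budget of Brownian
segments and obstacle proposals. The procedure stops and returns $0$ if this
budget is exceeded.

\medskip\noindent\emph{Step 2: geometric tests.}
Let $h=L^{-C_3}$ for a large constant $C_3$; the other exponents below do not
depend on $C_3$. Sample each Brownian segment only on a time grid of mesh
between $h^2/2$ and $h^2$. Decide from this skeleton whether the segment meets
an obstacle or leaves a ball.

Every such test concerns a sphere with radius in $[r,2]$. The sphere is either
centered at an obstacle proposal, or is one of the $O(T^d)$ spheres
$\partial B(z,1+\delta)$ needed to compute $N$. Obstacle proposals are
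independent of all Brownian increments. Condition on them and on everything
generated before a given segment. That segment is then a copy of $X$ with known
start and with known duration in $[L^{-C},C\log L]$.

We claim that, except with probability $L^Ch^{1/4}$, if the segment meets a
given sphere then its skeleton has points strictly on both sides. Outside an
event of probability at most $h$, the path oscillates by at most $h^{2/5}$ on
intervals of length $h$, and by at most $h^{4/5}$ on intervals of length $h^2$.
If it first meets the sphere in the last $h$ units of time, its endpoint is
then within $h^{2/5}$ of the sphere. This has probability at most $L^Ch^{2/5}$.
Otherwise apply the strong Markov property at the hitting time. By the
reflection principle, the displacement in the normal direction takes both
values $\pm h^{3/4}$ within time $h$, except with probability $Ch^{1/4}$.
Curvature and passage to the skeleton change the signed distance to the sphere
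by at most $Ch^{4/5}/r$. This is less than $h^{3/4}$ for large $C_3$, which
proves the claim.

There are polynomially many pairs of a segment and a sphere. So, for large
$C_3$, all tests are correct with probability at least $0.99$.

\medskip\noindent\emph{Step 3: acceptance probabilities.}
Apart from these tests, the thinning probabilities involve $f$, $\sS$, and the
integral of $V$ along each piece. Each can be computed to any prescribed
accuracy $L^{-C'}$ at polynomial cost. For the integral, use the Riemann sum on
the skeleton and the oscillation bound of Step~2. By Lemma~\ref{lem:comp}, the
series for $\sS$ can be cut at $k=O(\log L)$. Its angular factors are Gegenbauer
polynomials, or Chebyshev polynomials when $d=2$.

The numbers $e_k,a_k,\kappa_k$ are one-dimensional integrals of solutions of
linear radial equations. After the factor $|x|^k$ is removed, these solutions
are linear combinations of solutions of Volterra equations with bounded kernels
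and data of size at most $L^C$. Picard iteration and quadrature compute them at
polynomial cost. Since $a_k\ge L^{-C}$, forming $j_k$ loses only a polynomial
factor in accuracy.

Use the same uniform variables for the exact and the approximate thinning. For
large $C'$, all thinning decisions agree with probability at least $0.99$.

The output of Algorithm~1 depends on the paths only through the tests and
decisions above, and $c_T$ is explicit. The two outputs therefore agree with
probability at least $0.9$. The work is at most $L^C\le(T/\epsilon)^{C}$, with a
larger constant in the last bound.\qed

\begin{thebibliography}{99}\small

\bibitem{BBB} G.~T. Barkema, P.~Biswas and H.~van Beijeren.
Diffusion with random distribution of static traps.
\emph{Phys. Rev. Lett.} 87 (2001), 170601.

\bibitem{BC} N.~Berestycki and R.~Cerf.
The random walk penalised by its range in dimensions $d\ge3$.
\emph{Ann. H. Lebesgue} 4 (2021), 1--79.

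\bibitem{BDL} J.~Blanchet, P.~Dupuis and H.~Liu.
Efficient importance sampling of Brownian motion avoiding Poissonian obstacles
for long time. arXiv:2610.41234 (2026).

\bibitem{Bolt} E.~Bolthausen.
Localization of a two-dimensional random walk with an attractive path
interaction. \emph{Ann. Probab.} 22 (1994), 875--918.

\bibitem{BDV} L.~Brasco, G.~De Philippis and B.~Velichkov.
Faber--Krahn inequalities in sharp quantitative form.
\emph{Duke Math. J.} 164 (2015), 1777--1831.

\bibitem{DFSX} J.~Ding, R.~Fukushima, R.~Sun and C.~Xu.
Geometry of the random walk range conditioned on survival among Bernoulli
obstacles. \emph{Probab. Theory Related Fields} 177 (2020), 91--145.

\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan.
Asymptotics for the Wiener sausage.
\emph{Comm. Pure Appl. Math.} 28 (1975), 525--565.

\bibitem{GK} H.-O. Georgii and T.~K\"uneth.
Stochastic comparison of point random fields.
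\emph{J. Appl. Probab.} 34 (1997), 868--881.

\bibitem{HLM} O.~H\"aggstr\"om, M.~N.~M. van Lieshout and J.~M\o ller.
Characterization results and Markov chain Monte Carlo algorithms including
exact simulation for some spatial point processes.
\emph{Bernoulli} 5 (1999), 641--658.

\bibitem{JVV} M.~R. Jerrum, L.~G. Valiant and V.~V. Vazirani.
Random generation of combinatorial structures from a uniform distribution.
\emph{Theoret. Comput. Sci.} 43 (1986), 169--188.

\bibitem{KLM} R.~M. Karp, M.~Luby and N.~Madras.
Monte-Carlo approximation algorithms for enumeration problems.
\emph{J. Algorithms} 10 (1989), 429--448.

\bibitem{Kneser} M.~Kneser.
\"Uber den Rand von Parallelk\"orpern.
\emph{Math. Nachr.} 5 (1951), 241--251.

\bibitem{KLR} F.~Koehler, H.~Lee and A.~Risteski.
Sampling approximately low-rank Ising models: MCMC meets variational methods.
arXiv:2202.08907 (2022).

\bibitem{Num} E.~Nummelin.
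A splitting technique for Harris recurrent Markov chains.
\emph{Z. Wahrsch. Verw. Gebiete} 43 (1978), 309--318.

\bibitem{Povel} T.~Povel.
Confinement of Brownian motion among Poissonian obstacles in $\R^d$, $d\ge3$.
\emph{Probab. Theory Related Fields} 114 (1999), 177--205.

\bibitem{RG} C.-H. Rhee and P.~W. Glynn.
Unbiased estimation with square root convergence for SDE models.
\emph{Oper. Res.} 63 (2015), 1026--1043.

\bibitem{SB} J.~S. Sadowsky and J.~A. Bucklew.
On large deviations theory and asymptotically efficient Monte Carlo estimation.
\emph{IEEE Trans. Inform. Theory} 36 (1990), 579--588.

\bibitem{Sz91} A.-S. Sznitman.
On the confinement property of two-dimensional Brownian motion among Poissonian
obstacles. \emph{Comm. Pure Appl. Math.} 44 (1991), 1137--1170.

\bibitem{Sz98} A.-S. Sznitman.
\emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.

\bibitem{WR} B.~Widom and J.~S. Rowlinson.
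New model for the study of liquid--vapor phase transitions.
\emph{J. Chem. Phys.} 52 (1970), 1670--1684.

\end{thebibliography}

\end{document}
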